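# SIGNATURES OF EVEN 4–MANIFOLDS VIA THE FRAME BUNDLE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give short proofs of Bohr's spin covering theorem for even 4–manifolds and of the signature inequalities that he derived from it. The covering is read off from one cyclic summand of the first homology of the frame bundle.

## 1. Introduction

The purpose of this paper is to simplify the proofs of the main results of Bohr's article [Bo]. All 4–manifolds are smooth, closed, connected and oriented, and all coverings are connected. We write $\tau$ for the signature and $e$ for the Euler characteristic, and we call a 4–manifold *even* if its intersection form is even.

Spin 4–manifolds are even, but the converse can fail when the first homology contains 2–torsion. Furuta's inequality [Fu] for spin manifolds therefore leads to the following

**Conjecture:** Every even 4–manifold $X$ satisfies $\frac54|\tau(X)|\le b_2(X)$.

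Bohr approached this $\frac54$–conjecture in two steps. He constructed a cyclic spin covering of controlled degree for every even 4–manifold. He then applied Furuta's inequality to coverings, and obtained a $\mathbb Z_2$–version of the conjecture for all fundamental groups, together with further inequalities for amenable and residually finite ones. We reprove these four theorems at full strength. No result of [Bo] is used, and the only deep input is the spin case of the conjecture.

In Section 2, we construct the spin covering (Theorem 1). Evenness implies that the nontrivial loop in a fibre of the frame bundle is not null–homologous. This loop then survives in a cyclic summand of the first homology. The projection onto that summand gives the covering, its spin structure and the bound on its degree.

In Section 3, we deduce the $\mathbb Z_2$–inequality (Theorem 2) by comparing second Betti numbers directly. This removes Bohr's estimate for first Betti numbers and the Euler characteristic computation that follows it. For amenable groups (Theorem 3), a map to a wedge of two circles replaces his appeal to an argument of Gromov [Gr]. For residually finite groups (Theorem 4), a trace estimate replaces Lück's approximation theorem [Lu].

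Spin coverings were found independently by Lee and Li [LL], who lift $w_2$ to an integral torsion class. Bohr works with explicit resolutions of $Ext$–groups. The shortest earlier route that we know starts from Taylor's observation [Ta] that $X$ is even if and only if $w_2(X)$ maps to zero in $H^2(X;\mathbb Z/2^\infty)$. A Bockstein sequence then gives a character defining a spin covering, and the degree bound follows after correcting this character on the free part of $H_1(X;\mathbb Z)$. That route is also brief. Ours is more elementary: it needs no $Ext$, Bockstein, divisible coefficients or integral lift, and no correction step. Kim [Ki] has presented a gauge–theoretic argument for the full conjecture, on which we do not rely.

The tools below are not new. The description of spin structures by the frame bundle is Milnor's [Mi], and it is standard to encode $w_2$ in a central extension of the fundamental group (compare [Te]). Lemma 2 is the classical transfer estimate. The statement of Lemma 3 is known ([Gr], [Ho], [La2]), and our proof adapts the use of disjoint surfaces in coverings of 3–manifolds ([CLR], [La1]). The estimate in Theorem 4 is Kazhdan's inequality [Ka], proved by the usual polynomial argument.

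## 2. Spin coverings from the frame bundle

This section contains the construction of the spin covering. Let $p:P\to X$ be the bundle of oriented orthonormal frames of a 4–manifold $X$, for some metric. Let $z\in\pi_1(P)$ be the image of the generator of $\pi_1(SO(4))=\mathbb Z_2$. Then $z^2=1$, and the homotopy sequence of the bundle gives
$$\pi_1(X)=\pi_1(P)/\langle z\rangle .$$
A spin structure is a double covering of $P$ that is nontrivial on the fibres [Mi]. Thus $X$ is spin if and only if some homomorphism $\pi_1(P)\to\mathbb Z_2$ is non–zero on $z$.

**Lemma 1:** *If $X$ is even, the class of $z$ in $H_1(P;\mathbb Z)$ is non–zero.*

*Proof.* Let $\gamma$ be a non–contractible loop in a fibre, and suppose that it is null–homologous in $P$. Then it bounds a map $F:S\to P$, where $S$ is a compact connected oriented surface with one boundary circle. The map $p\circ F$ is constant on $\partial S$, so we can extend it by a constant over a disc $D$. This gives a map $u:\Sigma=S\cup D\to X$ of a closed oriented surface.

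The bundle $u^*TX$ is trivialized over $S$ by $F$ and over $D$ by a constant frame. Along $\partial D$ the two trivializations differ by $\gamma$. By the description of $w_2$ as an obstruction class, $a=u_*[\Sigma]$ satisfies $\langle w_2(X),a\rangle=1$. Wu's formula $a\cdot a\equiv\langle w_2(X),a\rangle \bmod 2$ now shows that $X$ is not even. □

**Theorem 1** ([Bo], Theorem 1)**:** *Every even 4–manifold $X$ has a cyclic covering $Y\to X$ such that $Y$ is spin and the degree divides the exponent of the 2–primary part of $\operatorname{Tor}H_1(X;\mathbb Z)$. In particular, the degree is a power of $2$.*

*Proof.* Write $H_1(P;\mathbb Z)$ as a direct sum of cyclic groups, each infinite or of prime power order. By Lemma 1, $z$ has a non–zero component in some summand $C$. This component has order two, so $C$ is a finite cyclic 2–group. The projection $\psi:\pi_1(P)\to C$ descends to a surjection
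$$\varphi:\pi_1(X)\longrightarrow C/\langle\psi(z)\rangle\cong\mathbb Z_m .$$
Let $Y\to X$ be the covering with fundamental group $\ker\varphi$. The frame bundle of $Y$ is the pullback of $P$, so its fundamental group is $p_*^{-1}(\ker\varphi)=\psi^{-1}\langle\psi(z)\rangle$. On this group, $\psi$ takes values in $\langle\psi(z)\rangle\cong\mathbb Z_2$ and is non–zero on $z$. Hence $Y$ is spin.

Finally, a generator of $C\subset H_1(P;\mathbb Z)$ projects to an element of 2–power order in $H_1(X;\mathbb Z)$, and $\varphi$ sends this element to a generator of $\mathbb Z_m$. So $m$ divides its order. □

**Remark 1:** The frame bundle also explains why the bound is attained. Let $X$ be even and not spin, with $\pi_1(X)=\mathbb Z_{2^\mu}$. Then $\pi_1(P)$ is a non–split central extension of $\mathbb Z_{2^\mu}$ by $\langle z\rangle\cong\mathbb Z_2$, hence cyclic of order $2^{\mu+1}$. In every subgroup strictly containing $\langle z\rangle$, the element $z$ is a square. So only the universal covering of $X$ is spin.

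## 3. Signature estimates

We now apply the spin case to coverings. We use it in the following form, which combines the theorem of [Fu] on indefinite forms with Donaldson's theorem [Do] that a non–zero even intersection form is indefinite.

**Furuta's Theorem:** *If $Y$ is a spin 4–manifold with $\tau(Y)\neq0$, then $\frac54|\tau(Y)|+2\le b_2(Y)$.*

In particular, $\frac54|\tau(Y)|\le b_2(Y)$ for every spin $Y$. Since $\tau$ and $e$ are multiplicative in finite coverings, it remains to bound the Betti numbers of suitable spin coverings from above. We write $b_2(X;\mathbb Z_2)=\dim H_2(X;\mathbb Z_2)=\dim H^2(X;\mathbb Z_2)$.

**Lemma 2:** *If $Y\to X$ is a regular covering of degree $m=2^\mu$, then $b_2(Y;\mathbb Z_2)\le m\,b_2(X;\mathbb Z_2)$.*

*Proof.* The deck group is a 2–group, so the covering is a composition of double coverings, and we may assume $m=2$. Sending a singular simplex of $X$ to the sum of its two lifts gives an exact sequence
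$$0\longrightarrow C_*(X;\mathbb Z_2)\longrightarrow C_*(Y;\mathbb Z_2)\longrightarrow C_*(X;\mathbb Z_2)\longrightarrow 0 .$$
Hence $H_2(X;\mathbb Z_2)\to H_2(Y;\mathbb Z_2)\to H_2(X;\mathbb Z_2)$ is exact. □

**Theorem 2** ([Bo], Theorem 3)**:** *Let $X$ be a 4–manifold with $\tau(X)\ne0$.*

1. *If $X$ is even, then $\frac54|\tau(X)|\le b_2(X;\mathbb Z_2)-2$.*
2. *If $X$ has an even finite regular covering with abelian deck group, then $\frac54|\tau(X)|<b_2(X;\mathbb Z_2)$.*

*Proof.* Consider the inequality
$$\tfrac54|\tau|<b_2(\,\cdot\,;\mathbb Z_2).\tag{$*$}$$
It holds for spin manifolds of non–zero signature, by Furuta's Theorem and $b_2\le b_2(\,\cdot\,;\mathbb Z_2)$. By Lemma 2, it passes from the total space to the base of any regular covering of 2–power degree.

If $X$ is even, Theorem 1 therefore gives $(*)$ for $X$. The signature of an even unimodular form is divisible by $8$ ([MH], Chapter II, §5), and Poincaré duality gives $b_2(X;\mathbb Z_2)\equiv e(X)\equiv\tau(X)\bmod 2$. So both sides of $(*)$ are even integers, which proves 1.

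For 2, let $\tilde X\to X$ be the given covering and let $H$ be the odd part of its deck group. Pulling back along $\tilde X\to\tilde X/H$ multiplies the squares of cohomology classes by the odd number $|H|$. Hence $\tilde X/H$ is even, and it satisfies $(*)$ by 1. Since $\tilde X/H\to X$ is regular of 2–power degree, $X$ satisfies $(*)$ too. □

**Remark 2:** The proof of 2 only needs a normal subgroup of odd order and 2–power index. It therefore applies, for example, to all nilpotent deck groups.

For the next estimate, call a group *large* if a subgroup of finite index maps onto a non–abelian free group. Amenable groups are not large, because amenability passes to subgroups and quotients and fails for non–abelian free groups.

**Lemma 3:** *Suppose that $b_1(X)>0$ and that $\pi_1(X)$ is not large. Then there are coverings $X_k\to X$ of degree $k=1,2,\dots$ for which $b_1(X_k)$ is bounded.*

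*Proof.* Take a regular fibre of a smooth map $X\to S^1$ that is not null–homotopic. Some loop has non–zero intersection number with this fibre, hence with one of its components $M$. So $M$ is a two–sided non–separating hypersurface. Cut $X$ along $M$ and glue $k$ copies of the result in a cycle to obtain $X_k$. We claim that $b_1(X_k)\le b_1(M)+1$.

Let $U\cong M\times[-1,1]$ be a neighbourhood of one copy of $M$ in $X_k$. This copy does not separate. The map $f:X_k\to S^1$ that winds $[-1,1]$ once around the circle and sends the complement of $U$ to the base point therefore represents a non–zero class $[f]\in H^1(X_k;\mathbb Z)$.

If the claim fails, the kernel of $H^1(X_k;\mathbb Z)\to H^1(U;\mathbb Z)$ has rank at least two, so it contains a class $[g]$ linearly independent of $[f]$. The map $g:X_k\to S^1$ is null–homotopic on $U$, and by homotopy extension we may assume that it sends $U$ to the base point. We obtain a map
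$$(f,g):X_k\longrightarrow S^1\vee S^1\subset S^1\times S^1 .$$
The image of $\pi_1(X_k)$ is a subgroup of a free group, hence free. It is not cyclic, since the independent homomorphisms $[f],[g]:\pi_1(X_k)\to\mathbb Z$ both factor through it. So $\pi_1(X)$ is large, a contradiction. □

**Theorem 3** ([Bo], Theorem 4 and Remark 2)**:** *Suppose that $X$ is finitely covered by an even 4–manifold and that $\pi_1(X)$ is amenable or, more generally, not large. Then*
$$\tfrac54|\tau(X)|\le e(X).$$
*If in addition $b_1(X)>0$, then $\frac54|\tau(X)|\le b_2(X)$.*

*Proof.* Both sides of the displayed inequality are multiplicative, and the hypothesis on $\pi_1$ passes to subgroups of finite index. By Theorem 1, we may thus assume that $X$ is spin. If $b_1(X)=0$, then $e(X)=b_2(X)+2$, and Furuta's Theorem applies. Otherwise, apply it to the coverings of Lemma 3:
$$k\cdot\tfrac54|\tau(X)|\le b_2(X_k)=k\,e(X)-2+2b_1(X_k).$$
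Divide by $k$ and let $k\to\infty$. The last assertion follows from $e=2-2b_1+b_2$. □

The final estimate involves $b_2^{(2)}(X)$, the von Neumann dimension of the space of square–summable harmonic 2–chains on the universal covering of a triangulation of $X$.

**Theorem 4** ([Bo], Theorem 5)**:** *If $X$ is even and $G=\pi_1(X)$ is residually finite, then*
$$\tfrac54|\tau(X)|\le b_2^{(2)}(X).$$

*Proof.* The combinatorial Laplacian on the 2–chains of the universal covering is a finite matrix $\Delta$ over $\mathbb ZG$. Let $K$ exceed the sum of the absolute values of all its coefficients. Then $0\le\Delta\le K$ on the square–summable chains of every regular covering of $X$. Put $A_n=(1-\Delta/K)^n$, and let $t_n$ be its von Neumann trace, that is, the sum of the coefficients of $1\in G$ in its diagonal entries. On the universal covering, $A_n$ converges strongly to the projection onto $\ker\Delta$. Hence $t_n\to b_2^{(2)}(X)$.

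Fix $n$. Choose a normal subgroup $N\subset G$ of finite index $d$ that contains none of the finitely many non–trivial group elements occurring in $A_n$. After intersecting $N$ with the subgroup given by Theorem 1, we may assume that the corresponding covering $Y$ is spin. On the real 2–chains of $Y$, the operator $A_n$ is positive semidefinite, is the identity on harmonic chains, and has trace $d\,t_n$. Therefore
$$d\cdot\tfrac54|\tau(X)|\le b_2(Y)\le d\,t_n .$$
Divide by $d$ and let $n\to\infty$. □
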